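\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\At}{\mathit{At}}
\newcommand{\n}{\mathit{not}\;}
\newcommand{\sn}{{\sim}}
\newcommand{\lla}{\leftarrow}
\newcommand{\EAS}{\mathrm{EAS}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\f}[1]{\mathit{#1}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Non-Dichotomy Results for Disjunctive Logic Programs\\
Built from Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Schaefer's dichotomy theorem has no counterpart for
disjunctive logic programs with strong negation, and hence none for
equilibrium logic with strong negation. A finite set of propositional
program templates defines the class of all programs obtained by
substituting atoms into the templates and taking unions. We prove that
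\emph{every} problem in $\Sigma_2^P$ is polynomial-time equivalent to the
existence of an answer set for one such class. For problems in NP, normal
templates suffice. Thus, unless $\PP=\NP$, these classes have infinitely
many different complexities, and it is undecidable which of them are
tractable. The same holds for skeptical and credulous reasoning. Strong
negation can be traded for two unary predicates. With more unary
predicates, we obtain every problem in NP under the supported-model
semantics, too.
\end{abstract}

\section{Introduction}

Deciding whether a propositional disjunctive program has an answer set
(the \emph{EAS problem}) is $\Sigma_2^P$-complete \cite{eg}, and it is
NP-complete for normal programs \cite{mt}. Truszczy\'nski \cite{tr} proved
that each class of programs defined by the arities of rules has an EAS
problem that is in P, NP-complete or $\Sigma_2^P$-complete. Arities give a
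much coarser description than the one Schaefer \cite{sch} used for
satisfiability, where one fixes an arbitrary finite set of relations and
considers all conjunctions of their instances. Classifications in
Schaefer's style are known for several nonmonotonic formalisms, for instance
for minimal inference \cite{dhn}. Truszczy\'nski asked whether one can be
obtained for disjunctive programs, and suggested equilibrium logic as a
setting for it.

We give a negative answer for the language in which Gelfond and Lifschitz
\cite{gl} defined answer sets of disjunctive programs, that is, with strong
negation. We fix a finite set $\Gamma$ of programs, called
\emph{templates}, and write $\EAS(\Gamma)$ for the EAS problem restricted
to unions of their substitution instances. In equilibrium logic \cite{pe},
a template denotes a relation on five truth values and a union of instances
denotes their conjunction, so this is Schaefer's schema. Our main result,
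Theorem \ref{main}, states that for every $A\in\Sigma_2^P$ there is a
finite $\Gamma$ such that $\EAS(\Gamma)$ is polynomial-time equivalent to
$A$. As $\EAS(\Gamma)$ always belongs to $\Sigma_2^P$, this determines
exactly which complexities occur. In particular, a trichotomy holds only
if $\PP=\NP$. Without nonmonotonic negation the situation is the opposite:
$\EAS(\Gamma)$ is then a finite-domain constraint satisfaction problem, and
so it is in P or NP-complete \cite{bu,zh}.

The closest earlier results concern other formalisms. Feder and Vardi
\cite{fv} showed that their logic MMSNP represents all of NP once it is
given inequality, negated input relations, or non-unary guessed relations
(see also \cite{bm}). Lutz and Wolter \cite{lw} proved non-dichotomy and
undecidability results for description logics with functional roles, and
Lutz, Seylan and Wolter \cite{lsw} did so for queries with closed
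predicates. From this work we take the general plan: make every malformed
input trivial, and make every well-formed input spell out a computation on
a grid. Detecting a defect of the grid by guessing marks is also an idea
used in \cite{lw}. We use the saturation technique of Eiter and Gottlob
\cite{eg} as well. The new difficulty is that templates have none of the
features on which these proofs rely. There are no inequalities, functional
relations, sorts or auxiliary atoms, and an input may put any atom in any
position of any template. We show that the minimality of answer sets alone
can enforce arbitrary functional dependencies between positions.

One limitation should be stated at the outset. The programs of \cite{tr}
contain no strong negation. Our construction needs either strong negation
or, equivalently, two unary predicates (Section \ref{datalog}). We do not
settle the case of propositional templates without it.

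\section{Preliminaries}

A \emph{literal} is an atom $a$ or its strong negation $\sn a$, and these
two literals are \emph{complementary}. A \emph{program} is a finite set of
rules
\[
l_1|\ldots|l_i\lla l_{i+1},\ldots,l_j,\n l_{j+1},\ldots,\n l_k,
\]
where $l_1,\ldots,l_k$ are literals. A rule with $i=0$ is a
\emph{constraint}. A program is \emph{normal} if $i\leq 1$ in all its rules.
We write $\At(P)$ for the set of atoms of $P$. For a set $M$ of literals,
the reduct $P^M$ arises by deleting each rule that contains $\n l$ with
$l\in M$, and then all remaining expressions $\n l$. A set $M$ without
complementary literals is an \emph{answer set} of $P$ if it is a minimal
model of $P^M$, with literals treated as atoms \cite{gl}. (The inconsistent
answer set allowed in \cite{gl} never arises for the programs we construct,
as all their rules contain \emph{not}.) We call a program \emph{plain} if
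it has no constraints and no negation of either kind.

A \emph{template} is a program whose atoms are regarded as variables and
called \emph{positions}. An \emph{instance} of a template results from
substituting an atom for each position, with repetitions allowed. For a
finite set $\Gamma$ of templates, a \emph{$\Gamma$-program} is a finite set
of instances of templates from $\Gamma$. Its answer sets are those of the
union of these instances, and $\EAS(\Gamma)$ is the problem to decide
whether it has one. A $\Gamma$-program is \emph{connected} if it cannot be
split into two nonempty parts without common atoms. Clearly, a
$\Gamma$-program has an answer set if and only if each of its connected
components has one.

All our templates have a special form. A \emph{signing} of a set of atoms
or positions is a map $\sigma$ from that set to $\{+,-\}$. We put
$a^\sigma=a$ if $\sigma(a)=+$, and $a^\sigma=\sn a$ otherwise. Suppose that
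for every signing $s$ of a finite set of positions we are given a plain
program $\Pi[s]$ over these positions. The \emph{switched template} $\Pi$
consists of
\begin{enumerate}
\item the constraint $\lla\n x,\n\sn x$, for every position $x$; and
\item for every $s$ and every rule of $\Pi[s]$, the rule obtained by
replacing each position $x$ with $x^s$ and adding to the body, for every
position $x$ of $\Pi$, the expression $\n l$, where $l$ is complementary
to $x^s$.
\end{enumerate}
Let $\Gamma$ consist of switched templates, let $P$ be a $\Gamma$-program,
and let $\sigma$ be a signing of $\At(P)$. An instance of $\Pi$ given by a
substitution $\theta$ \emph{contributes} the plain program obtained by
applying $\theta$ to $\Pi[\sigma\circ\theta]$. We denote the union of all
contributions by $P[\sigma]$. We call $\sigma$ \emph{stable} for $P$ if
$P[\sigma]$ classically entails every atom of $\At(P)$. The next two lemmas
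concern programs built from switched templates.

\begin{lemma}\label{sign}
The answer sets of $P$ are precisely the sets
$M_\sigma=\{a^\sigma\mid a\in\At(P)\}$, where $\sigma$ is stable for $P$.
\end{lemma}
\pf Due to the constraints, each answer set has the form $M_\sigma$. In the
reduct with respect to $M_\sigma$ the constraints disappear, and a rule
made from $\Pi[s]$ and $\theta$ survives if and only if
$s=\sigma\circ\theta$. Thus, the reduct is $P[\sigma]$ with each atom $a$
renamed to $a^\sigma$. The set $\At(P)$ is a model of $P[\sigma]$. It is a
minimal one if and only if all its atoms are entailed. \qed

\begin{lemma}\label{glue}
If $P_1$ and $P_2$ have at most one atom in common and neither has an
answer set, then $P_1\cup P_2$ has no answer set.
\end{lemma}
\pf Let $\sigma$ be a signing of the union. By Lemma \ref{sign},
$P_i[\sigma]$ has a model $H_i\subsetneq\At(P_i)$, for $i=1,2$. If $H_1$
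contains all common atoms, we put $H=H_1\cup\At(P_2)$. If $H_2$ does, we
proceed symmetrically. Otherwise the common atom is in neither model, and we
put $H=H_1\cup H_2$. In each case $H$ is a model of $(P_1\cup P_2)[\sigma]$
that omits some atom. \qed

For the rest of the paper we fix a set $A\subseteq\{0,1\}^*$ in
$\Sigma_2^P$. Thus, there are polynomials $p_1\geq 1$ and $p_2$, and a
polynomial-time predicate $V$, such that
\[
w\in A\quad\mbox{if and only if}\quad
\exists y\in\{0,1\}^{p_1(|w|)}\;\forall z\in\{0,1\}^{p_2(|w|)}\;V(w,y,z).
\]
If $A\in\NP$, we take $p_2=0$.

\section{The Case of Coherent Records}\label{records}

In this section we encode $A$ under the assumption that certain functional
dependencies hold in the input. The next section removes the assumption.

We represent computations by \emph{trellis automata} \cite{cgs}. Such an
automaton has a finite set $Q$ of states, a map $\iota$ from letters to
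states, a map $\delta:Q\times Q\to Q$, and a set $F\subseteq Q$. The
\emph{value} of a one-letter word $s$ is $\iota(s)$. The value of
$s_1\ldots s_k$, for $k\geq 2$, is $\delta(q,q')$, where $q$ is the value
of $s_1\ldots s_{k-1}$ and $q'$ is the value of $s_2\ldots s_k$. A word is
\emph{accepted} if its value is in $F$.

Let $\Lambda=\{\Box,\rhd,0,1,\exists,\forall\}$ be the set of
\emph{labels}. We omit $\forall$ if $A\in\NP$. A \emph{filling} of a word
over $\Lambda$ replaces each $\exists$ with one of the letters
$\exists_0,\exists_1$, and each $\forall$ with one of
$\forall_0,\forall_1$. Given a function $\tau$, a \emph{code of $w$} is a
word
\[
\Box^N\rhd w\;\exists^{p_1(|w|)}\,\forall^{p_2(|w|)}\,\Box^j
\]
of length $2N+1$, where $N\geq\tau(|w|)$ and $j\geq0$. The subscripts in a
filling of a code form two binary words, $y$ and $z$. The following lemma
is the usual tableau construction.

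\begin{lemma}\label{trellis}
There are a polynomially bounded function $\tau(n)\geq n+p_1(n)+p_2(n)$,
computable in time polynomial in $n$, and a trellis automaton that accepts
a filling of a word $u$ if and only if $u$ is a code of some $w$ and
$V(w,y,z)$ holds.
\end{lemma}
\pf We take a deterministic polynomial-time one-tape machine that starts on
the symbol $\rhd$, followed by a word from
$\{0,1\}^*\{\exists_0,\exists_1\}^*\{\forall_0,\forall_1\}^*$, and accepts
if and only if the three blocks have the right lengths and $V(w,y,z)$
holds. The blank is $\Box$. We may assume that the machine reads its whole
input and that its running time depends only on the input length (the
standard oblivious simulation, see \cite{ab}). We may also assume that it
never erases $\rhd$ or writes it elsewhere, and that it accepts by entering
a state $q_a$ on $\rhd$, after which its configuration does not change.
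Let $\tau(n)$ be its running time on inputs of length $1+n+p_1(n)+p_2(n)$.

The states of the automaton have two components. The first one is a tableau
symbol (a tape symbol, possibly with a machine state) or a pair of such
symbols. Initially it is the letter itself, with the start state attached
to $\rhd$. Two symbols $a,b$ are combined into the pair $(a,b)$. Two pairs
$(a,b),(b,c)$ are combined into the content, after one step, of a cell
holding $b$ between $a$ and $c$. The second component stores the last letter
of the word and the transformation that the word induces on a fixed finite
automaton for
\[
L=\Box^*\rhd\{0,1\}^*\{\exists_0,\exists_1\}^*
\{\forall_0,\forall_1\}^*\Box^*.
\]
Both items can be computed from the corresponding items for the two
overlapping subwords. We accept if the word is in $L$ and the first
component is $\rhd$ with the state $q_a$.

For a word of even length the first component is a pair. For a word in $L$
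of length $2N+1$, it is the content of the middle cell after $N$ steps.
Thus, a word is accepted exactly when it is in $L$, has $\rhd$ in the
middle, and the machine accepts within $N$ steps. \qed

We fix $\tau$ and the automaton. A \emph{record type} has a finite list of
positions, a list of \emph{assertions} $\alpha(x)=e$, and some rules. Here
$x$ is a position and $\alpha$ is an \emph{attribute}. The attributes
$\f{left}$, $\f{right}$, $\f{leaf}$, $\f{owner}$ and $\f{slot}_q$, for
$q\in Q$, are \emph{links}: for them, $e$ is a position. The attribute
$\f{kind}$ is a \emph{tag}: for it, $e$ is a constant from the disjoint
union of $\Lambda$, $Q$ and $\{\f{inner},\f{gap}\}$. The rules form a plain
program over the positions and a special atom $\f{goal}$. They may depend on
an assignment $t$ of bits to the positions.

To give a position $x$ a \emph{bundle} means to add, for every $q\in Q$, a
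position $x_q$ and the assertions
\[
\f{slot}_q(x)=x_q,\qquad \f{owner}(x_q)=x,\qquad \f{kind}(x_q)=q.
\]
We use the following record types.
\begin{enumerate}
\item For each $\lambda\in\Lambda$, the \emph{leaf} type has positions
$v,l,r$, a bundle for $v$, and the assertions
\[
\begin{array}{c}
\f{kind}(v)=\lambda,\quad \f{kind}(l)=\f{kind}(r)=\f{gap},\\
\f{left}(v)=l,\quad \f{right}(v)=r,\quad \f{leaf}(r)=v.
\end{array}
\]
It has one rule. If $\lambda=\exists$, it is $v_{\iota(\exists_b)}\lla$,
where $b=t(v)$. If $\lambda=\forall$, it is
$v_{\iota(\forall_0)}|v_{\iota(\forall_1)}\lla$. Otherwise it is
$v_{\iota(\lambda)}\lla$.
\item The \emph{inner} type has positions $v,l,r,e$, bundles for $v,l,r$,
and the assertions
\[
\f{kind}(v)=\f{inner},\quad \f{left}(v)=l,\quad \f{right}(v)=r,\quad
\f{right}(l)=e,\quad \f{left}(r)=e.
\]
Its rules are $v_{\delta(q,q')}\lla l_q,r_{q'}$, for $q,q'\in Q$, and
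$\f{goal}\lla v_q$, for $q\in F$.
\end{enumerate}
A \emph{record} is a record type with atoms substituted for its positions.
A finite set $R$ of records is \emph{coherent} if its assertions never give
one atom two different values of the same attribute. The attributes are
then partial functions on atoms. For an assignment $t$ of bits to the atoms
of $R$, we write $R[t]$ for the union of the rules of its records. We call
$R$ \emph{successful} if $R[t]$ entails $\f{goal}$ for some $t$.

Let $R$ be coherent. Its \emph{gaps} are the atoms of kind $\f{gap}$, and
its \emph{leaves} are the atoms at the position $v$ of leaf records. Its
\emph{nodes} form the least set that contains all leaves, and contains the
atom $v$ of an inner record whenever it contains the atoms $l$ and $r$.

We assign to each gap and each node a sequence of gaps, its \emph{row}. The
row of a gap $g$ is $(g)$. The row $(g_0,\ldots,g_k)$ of a node $v$ is
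determined by the requirement that $\f{left}(v)$ has the row
$(g_0,\ldots,g_{k-1})$ and $\f{right}(v)$ has the row $(g_1,\ldots,g_k)$.
Such a sequence exists by induction on the generation of nodes. For a leaf
it is $(l,r)$. For an inner node, the row of $l$ without its first entry and
the row of $r$ without its last entry coincide, as both are the row of
$\f{right}(l)=\f{left}(r)$. The same induction shows that $k$ is at most
the number of nodes, and that each pair $(g_{i-1},g_i)$ is the row of the
leaf $\f{leaf}(g_i)$. We call $\f{leaf}(g_1),\ldots,\f{leaf}(g_k)$ the
\emph{leaves of $v$}, and the sequence of their kinds the \emph{word of
$v$}.

In any such sequence, the leaf preceding a leaf $u$ is
$\f{leaf}(\f{left}(u))$. As a code contains $\rhd$ only once, we obtain the
following property.
\begin{enumerate}
\item[($*$)] Let $u$ be a leaf of a node whose word is a code, occurring
after $\rhd$. Then the segment of leaves from $\rhd$ to $u$ depends on $u$
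only. In particular, the leaves after $\rhd$ are pairwise distinct.
\end{enumerate}
We denote by $W(R)$ the set of all $w$ such that the word of some node is a
code of $w$. It can be computed from $R$ in polynomial time.

\begin{lemma}\label{success}
A coherent set $R$ is successful if and only if $W(R)\cap A\neq\emptyset$.
\end{lemma}
\pf ($\Leftarrow$) Let the word of a node $v$ be a code of $w\in A$, and
let $y$ be such that $V(w,y,z)$ holds for all $z$. By ($*$), we can choose
$t$ so that the $\exists$-leaves of $v$ carry the bits of $y$. Let $H$ be a
model of $R[t]$. By the leaf rules, we can assign to each leaf $u$ of $v$ a
letter $s$ filling its kind, with $\f{slot}_{\iota(s)}(u)\in H$, so that
$s=\exists_{t(u)}$ for $\exists$-leaves. By induction, if $v'$ is a node
reached from $v$ along $\f{left}$ and $\f{right}$, and $q$ is the value of
its filled word, then $\f{slot}_q(v')\in H$. For $v$ itself, $q\in F$ by
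Lemma \ref{trellis}. Thus, $\f{goal}\in H$.

\smallskip\noindent
($\Rightarrow$) Let us assume that $W(R)\cap A=\emptyset$ and fix $t$. For
each $w\notin A$ and each $y$, we choose $z(w,y)$ so that $V(w,y,z(w,y))$
fails. We assign a letter to every leaf $u$. An $\exists$-leaf gets
$\exists_{t(u)}$, and a leaf that is not a quantifier gets its own label.
Suppose that a $\forall$-leaf $u$ is a leaf of some node whose word is a
code. By ($*$), $u$ determines the encoded word $w$, the word $y$ of bits
of $t$ on the $\exists$-leaves, and its own index $i$ among the
$\forall$-leaves. We give it $\forall_b$, where $b$ is the $i$th bit of
$z(w,y)$. The remaining $\forall$-leaves get $\forall_0$.

Let $q(v)$ be the value of the filled word of a node $v$. By Lemma
\ref{trellis} and the choice of letters, $q(v)\notin F$ for every node $v$.
We put $H=\{\f{slot}_{q(v)}(v)\mid v\mbox{ is a node}\}$. Due to the
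attributes $\f{owner}$ and $\f{kind}$, an atom $x_q$ of a bundle belongs to
$H$ if and only if $x$ is a node and $q=q(x)$. Hence, $H$ satisfies the leaf
rules. If $l_q,r_{q'}\in H$ in an inner record, then $v$ is a node and
$q(v)=\delta(q,q')$, so the corresponding rule holds. No rule for
$\f{goal}$ has its body in $H$. Thus, $H$ is a model of $R[t]$ without
$\f{goal}$. \qed

\begin{lemma}\label{build}
Given $w$, one can construct in polynomial time a coherent set $R_w$ with
$W(R_w)=\{w\}$.
\end{lemma}
\pf Let $u_1\ldots u_k$ be the shortest code of $w$. We take distinct atoms
$g_0,\ldots,g_k$ and $v_{i,j}$, for $1\leq i\leq j\leq k$, and one bundle
of fresh atoms for each $v_{i,j}$. For every $i$, we include the leaf record
with the label $u_i$ and $(v,l,r)=(v_{i,i},g_{i-1},g_i)$. For $i<j$, we
include the inner record with $(v,l,r)=(v_{i,j},v_{i,j-1},v_{i+1,j})$,
where $e=g_i$ if $j=i+1$, and $e=v_{i+1,j-1}$ otherwise. This set is
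coherent, and the word of $v_{i,j}$ is $u_i\ldots u_j$. Such a word, if it
is a code, contains $\rhd$ and $\exists$, and so it is a code of $w$. \qed

\section{The Case of Arbitrary Instances}\label{general}

We will now turn record types into templates. The templates are designed so
that any violation of coherence produces an answer set.

We first make two changes that do not affect coherence. We replace
$\f{kind}$ by one tag with values in $\{0,1\}$ for each possible kind. An
assertion $\f{kind}(x)=\kappa$ then sets the tag for $\kappa$ to 1 and the
other ones to 0. Next, we add a link $\f{self}$ and a tag $\f{one}$, with
the assertions $\f{self}(x)=x$ and $\f{one}(x)=1$ for every position $x$ of
every type. We list the attributes as $\alpha_1,\ldots,\alpha_m$, where
$\alpha_1=\f{self}$ and $\alpha_2=\f{one}$.

For each record type $\rho$, we define a switched template $\Pi_\rho$. Its
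positions are those of $\rho$, called \emph{local}, and the \emph{header}
positions $h_0,h_1,\ldots,h_{m+2}$. We call $h_0$, $h_{m+1}$ and $h_{m+2}$
the \emph{control} positions. Given a signing $s$, we put $t(x)=1$ if
$s(x)\neq s(h_0)$, and $t(x)=0$ otherwise. For constants, we put $t(0)=0$
and $t(1)=1$. The template is \emph{active} if $t(h_{m+1})=t(h_{m+2})=1$,
and \emph{idle} otherwise. If it is active, its \emph{mode} is the least
$i\geq1$ with $t(h_i)=1$. Thus, the mode is at most $m+1$. The program
$\Pi_\rho[s]$ consists of the following rules.
\begin{enumerate}
\item[T1.] Always: $x\lla h_0$, for every position $x$.
\item[T2.] When idle: $h_0\lla x$, for every position $x$.
\item[T3.] In mode $i$: $h_0\lla h_i$, and the facts $h_j\lla$, for all
$j\notin\{0,i\}$.
\item[T4.] In mode $i\leq m$, for every assertion $\alpha_i(x)=e$ of
$\rho$: the rule $h_0\lla x$ if $t(e)=1$, and the fact $x\lla$ if $t(e)=0$.
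\item[T5.] In mode $m+1$: the rules of $\rho$ for $t$, with $h_0$ in place
of $\f{goal}$.
\end{enumerate}
We denote the set of these templates by $\Gamma_A$. In the lemmas below,
$P$ is a $\Gamma_A$-program.

\begin{lemma}\label{spread}
If $P$ is connected and some nonempty set $J\subseteq P$ of instances has
an answer set, then $P$ has an answer set.
\end{lemma}
\pf Let $\sigma$ be stable for $J$, and let $I\in P\setminus J$ share an
atom with $J$. It suffices to extend $\sigma$ to a stable signing for
$J\cup\{I\}$. If the atom at the position $h_0$ of $I$ is in $\At(J)$, any
extension will do, by T1. Otherwise, we extend $\sigma$ so that the atoms at
$h_0$ and $h_{m+2}$ get the same sign. Then $I$ is idle. The shared atom is
entailed, and so, by T2 and T1, are all atoms of $I$. \qed

An instance is \emph{inert} if its atom at $h_0$ also stands at $h_{m+1}$
or $h_{m+2}$. Such an instance is idle under every signing. We partition
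$P$ into \emph{clusters}. The \emph{inert} clusters are the connected
components of the set of inert instances. The remaining instances are
grouped by their tuples of header atoms. For a non-inert cluster $K$, we
write $h_0,\ldots,h_{m+2}$ for these atoms, and $R_K$ for the set of records
formed by the local positions of its instances. We call $K$ \emph{regular}
if its header atoms are pairwise distinct, none of them stands at a local
position in $K$, and $R_K$ is coherent. Otherwise, $K$ is \emph{irregular}.

Under a given signing, the instances of a cluster are all idle, or all
active in the same mode. If a cluster is idle and one of its atoms is
entailed, then all of them are. We say that an active cluster \emph{gives}
an atom $a$ if it contributes the fact $a\lla$, and that it \emph{wants} $a$
if it contributes the rule $h_0\lla a$. By T1, it always wants $h_0$. If an
atom it wants is entailed, then so are $h_0$ and all its other atoms.

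To \emph{select} a set $Z$ of atoms, where $h_0\notin Z$, means to use a
signing with $t=1$ exactly on $Z\cup\{h_{m+1},h_{m+2}\}$. This is possible
for every non-inert cluster, and it makes the cluster active.

\begin{lemma}\label{irregular}
Every irregular cluster $K$ has an answer set.
\end{lemma}
\pf It is enough to find a selection under which $K$ both gives and wants
some atom. We use the first of the following cases that applies.

\smallskip\noindent
(1) $h_0=h_j$ for some $j\geq1$. We select $\emptyset$. As $t(h_j)=0$, the
mode is not $j$. Thus, $K$ gives $h_j=h_0$.

\smallskip\noindent
(2) $h_i=h_j$ for some $1\leq i<j$. We take the least such $i$ and select
$\{h_i\}$. Each of $h_1,\ldots,h_{i-1}$ occurs in the header only once, so
the mode is $i$. Then $K$ wants $h_i$ and gives $h_j$.

\smallskip\noindent
(3) Some $h_j$ stands at a local position. If $j=0$, we select $\{h_1\}$,
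and $K$ gives $h_0$ by the assertion for $\f{self}$. If $j=2$, we select
$\{h_1,h_2\}$, and $K$ wants $h_2$ by the same assertion. For any other $j$,
we select $\{h_2\}$, and $K$ wants $h_j$ by the assertion for $\f{one}$. In
the last two cases $K$ also gives $h_j$, by T3.

\smallskip\noindent
(4) $R_K$ contains assertions $\alpha_i(a)=e$ and $\alpha_i(a)=e'$ with
$e\neq e'$. We select $\{h_i\}$ if $\alpha_i$ is a tag, and $\{h_i,e\}$ if
it is a link. The mode is $i$ and $t(e)\neq t(e')$. By T4, $K$ gives and
wants $a$. \qed

\begin{lemma}\label{regular}
Let $K$ be a regular cluster.
\begin{enumerate}
\item $K$ has an answer set if and only if $W(R_K)\cap A\neq\emptyset$.
\item For every two distinct atoms of $K$, there is a signing under which
$K$ gives one of them and wants the other.
\end{enumerate}
\end{lemma}
\pf (1) If $K$ is idle under $\sigma$, then $\emptyset$ is a model of
$K[\sigma]$. If $K$ is in a mode $i\leq m$, regularity implies that no atom
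is both given and wanted. The given atoms then form a model of $K[\sigma]$
without $h_0$. So, a stable signing must have mode $m+1$.

In that mode, $K[\sigma]$ consists of T1, T3 and $R_K[t]$, with $h_0$ for
$\f{goal}$. If $R_K[t]$ entails $\f{goal}$, then $\sigma$ is stable.
Otherwise, we take a model of $R_K[t]$ consisting of local atoms and add
$h_1,\ldots,h_m,h_{m+2}$ to it. The result is a model of $K[\sigma]$ without
$h_0$. Every assignment $t$ to the local atoms occurs in mode $m+1$. Hence,
$K$ has an answer set if and only if $R_K$ is successful, and Lemma
\ref{success} applies.

\smallskip\noindent
(2) Let $a$ be local. Selecting $\{h_1,a\}$, we make $K$ want $a$ and give
every other local atom and every $h_j$ with $j\geq2$. Selecting $\{h_1\}$,
we make $K$ give $a$ and want $h_0$ and $h_1$. For $h_i$ and $h_j$ with
$1\leq i<j$, we use mode $i$. For $h_0$ and $h_j$, we use any mode other
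than $j$. \qed

It remains to understand how clusters interact. The \emph{incidence graph}
of $P$ is the bipartite graph that joins each cluster to each of its atoms.

\begin{lemma}\label{cycle}
If $P$ has no irregular cluster and its incidence graph has a cycle, then
some nonempty subset of $P$ has an answer set.
\end{lemma}
\pf We will use the following observation. If we are free to choose the
sign of one control atom of a regular cluster, then we can make the cluster
idle, whatever the other signs are. Indeed, we can make the sign of $h_0$
agree with that of $h_{m+1}$ or $h_{m+2}$.

Let $K_1,a_1,K_2,a_2,\ldots,K_k,a_k$ be a shortest cycle, where $k\geq2$
and $a_i$ belongs to $K_i$ and $K_{i+1}$ (indices modulo $k$). Distinct
inert clusters share no atoms, so we may assume that $K_1$ is regular. We
will find a stable signing for $J=K_1\cup\ldots\cup K_k$.

Let us first assume that each regular $K_i$ with $i\geq2$ has a control atom
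that lies in no other cluster of the cycle. By Lemma \ref{regular}(2), we
can sign the atoms of $K_1$ so that it gives one of $a_1,a_k$ and wants the
other. By the observation, this signing extends to $J$ so that
$K_2,\ldots,K_k$ are idle. Starting from the given atom, we see that all
atoms of $K_2,\ldots,K_k$ are entailed. They include the wanted atom, so the
signing is stable.

This covers the case $k\geq3$. Indeed, $K_i$ then shares only $a_{i-1}$ and
$a_i$ with the other clusters of the cycle, as any further shared atom would
yield a shorter cycle, while a regular cluster has three control atoms. It
also covers the case $k=2$, possibly after exchanging the two clusters,
unless both are regular and each contains all control atoms of the other.
Let us consider this remaining situation. We denote the clusters by $K$ and
$K'$, and their header atoms by $h_i$ and $h_i'$.

Suppose that some signing makes $K$ active and $K'$ idle. Then $K$ gives
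$h_{m+2}$, which is an atom of $K'$. Hence, all atoms of $K'$ are entailed.
They include $h_0$, so the signing is stable.

Otherwise, $K'$ is active whenever $K$ is. By the observation, every control
atom of $K'$ is then a control atom of $K$, so both clusters have the same
three control atoms. In an active cluster, $h_0$ is the control atom whose
sign differs from the other two. Thus,
\[
h_0=h_0'\quad\mbox{and}\quad\{h_{m+1},h_{m+2}\}=\{h'_{m+1},h'_{m+2}\}.
\]
A selection now has the same meaning for both clusters. As they share $h_0$,
it suffices to make one of them give an atom that the other wants.

The two headers differ. Let $i$ be least with $h_i\neq h_i'$. Then
$1\leq i\leq m+1$. If $h_i$ occurs in the header of $K'$, we select
$\{h_i,h_i'\}$. Both clusters are in mode $i$, so $K$ wants $h_i$ and $K'$
gives it. If $h_i$ does not occur in the header of $K'$, then $i\leq m$,
and we select $\{h_i\}$. Now $K$ is in mode $i$ and $K'$ is in mode $m+1$.
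Thus, $K'$ wants $h'_{m+1}$, while $K$ gives both $h_{m+1}$ and $h_{m+2}$,
one of which is $h'_{m+1}$. \qed

We can now prove our main result.

\begin{theorem}\label{main}
For every $A\in\Sigma_2^P$ there is a finite set $\Gamma_A$ of templates
with the following properties.
\begin{enumerate}
\item[(A)] $A$ is polynomial-time many-one reducible to $\EAS(\Gamma_A)$.
\item[(B)] From a $\Gamma_A$-program $P$, one can compute in polynomial time
a conjunction of disjunctions of statements ``$w\in A$'' that is true if
and only if $P$ has an answer set.
\item[(C)] If $A\in\NP$, then all templates in $\Gamma_A$ are normal.
\end{enumerate}
Moreover, $\Gamma_A$ can be computed from $p_1$, $p_2$ and a polynomially
clocked machine for $V$.
\end{theorem}
\pf (A) We add one and the same header of distinct fresh atoms to all
records of the set $R_w$ from Lemma \ref{build}. The result is a regular
cluster. By Lemma \ref{regular}(1), it has an answer set if and only if
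$w\in A$.

\smallskip\noindent
(B) We produce at most one disjunction for each connected component, so let
$P$ be connected and nonempty. We compute the clusters and the incidence
graph. If there is an irregular cluster or a cycle, then $P$ has an answer
set by Lemmas \ref{irregular}, \ref{cycle} and \ref{spread}, and no
disjunction is needed.

Otherwise, the incidence graph is a tree. We claim that $P$ has an answer
set if and only if one of its clusters has. One direction is Lemma
\ref{spread}. For the other, we list the clusters by their distance from a
fixed cluster. Each then shares at most one atom with the union of the
earlier ones, and the claim follows from Lemma \ref{glue} by induction. An
inert cluster has no answer set, since $\emptyset$ is a model of what it
contributes. By Lemma \ref{regular}(1), the required disjunction consists of
the statements ``$w\in A$'', where $w\in W(R_K)$ for some regular cluster
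$K$. All steps take polynomial time.

\smallskip\noindent
(C) The only disjunctive rules come from the label $\forall$, which is
absent if $A\in\NP$.

\smallskip\noindent
Finally, the machine and the automaton of Lemma \ref{trellis}, the record
types and the templates are all constructed effectively. \qed

\section{Consequences for the Basic Reasoning Tasks}

In this section, equivalence and hardness refer to polynomial-time Turing
reductions, written $\leq_T$, unless stated otherwise. We use Ladner's
theorem \cite{la} in the following form. If $B$ and $C$ are decidable and
$B<_TC$, then there is $D\in\PP$ such that the disjoint union of $B$ and
$C\cap D$ lies strictly between $B$ and $C$.

\begin{theorem}\label{cons}
Let $\Gamma$ range over finite sets of templates.
\begin{enumerate}
\item Up to equivalence, the problems $\EAS(\Gamma)$ are exactly the
problems in $\Sigma_2^P$. For normal $\Gamma$, they are exactly the problems
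in $\NP$.
\item If $\PP\neq\NP$, there are infinitely many pairwise inequivalent
problems $\EAS(\Gamma)$, with $\Gamma$ normal, that are neither in $\PP$,
nor $\NP$-hard, nor $\mathrm{coNP}$-hard.
\item If $\PP^{\NP}\neq\Sigma_2^P$, some problem $\EAS(\Gamma)$ is
$\NP$-hard, but neither in $\PP^{\NP}$ nor $\Sigma_2^P$-hard.
\item If $\PP\neq\NP$, it is undecidable whether $\EAS(\Gamma)$ is in $\PP$,
even for normal $\Gamma$ for which it is promised to be in $\PP$ or
$\NP$-complete.
\end{enumerate}
\end{theorem}
\pf (1) follows from Theorem \ref{main} and the upper bounds in
\cite{eg,mt}. For (2), we apply Ladner's theorem repeatedly with
$B=\emptyset$, starting from $C=\mathrm{SAT}$. This gives an infinite
descending chain in $\NP\setminus\PP$, to which we apply (1). For (3), we
take $B=\mathrm{SAT}$ and a $\Sigma_2^P$-complete set $C$.

For (4), given a Turing machine $T$, let $A$ consist of all pairs
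$(\varphi,1^k)$ such that $\varphi$ is a satisfiable formula and $T$ halts
on the empty input within $k$ steps. We can compute the normal set
$\Gamma_A$ from $T$. If $T$ does not halt, then $A=\emptyset$, and
$\EAS(\Gamma_A)$ is in P. If $T$ halts, then $A$ and $\EAS(\Gamma_A)$ are
NP-complete. \qed

As in \cite{tr}, a query is an atom $a$, which holds in $M$ if $a\in M$, or
an expression $\neg a$, which holds in $M$ if $a\notin M$. \emph{Credulous}
reasoning asks whether the query holds in some answer set, and
\emph{skeptical} reasoning asks whether it holds in all of them.

\begin{theorem}
For $\Gamma_A$-programs and either form of query, credulous reasoning is
equivalent to $A$, and skeptical reasoning is equivalent to the complement
of $A$.
\end{theorem}
\pf Reversing all signs changes none of the values $t(x)$, and so it does
not change $P[\sigma]$. By Lemma \ref{sign}, if $P$ has an answer set and
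$a\in\At(P)$, then $P$ has an answer set that contains $a$ and one that does
not. Hence, for $a\in\At(P)$, each of the two queries follows credulously
if and only if $P$ has an answer set, and skeptically if and only if it has
none. An atom outside $\At(P)$ is in no answer set, so a query about it is
either trivial or again decided by the existence of an answer set. The
assertion follows from Theorem \ref{main}. \qed

\section{A Schema Without Strong Negation --- Unary Predicates}
\label{datalog}

Templates can also be read as a fixed non-ground program that is applied to
a varying database. We call a non-ground program without strong negation
\emph{monadic and guarded} if it has no constants, function symbols or
(in)equalities, all its non-database predicates are unary, and each rule
contains exactly one database atom. That atom, the \emph{guard}, must occur
positively in the body and list all variables of the rule without
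repetitions.

If such a program does not use \emph{not}, it has an answer set over a
database if and only if it has a model over it. This is a constraint
satisfaction problem whose values are sets of unary predicates, so it is in
P or NP-complete \cite{bu,zh}. The dichotomy extends to unguarded monadic
disjunctive Datalog through its connection with MMSNP \cite{bclw,fv}.
Negation on two unary predicates destroys it.

\begin{theorem}\label{two}
For every $A\in\Sigma_2^P$ there is a monadic and guarded program with two
non-database predicates such that the existence of an answer set over a
given database is equivalent to $A$, in the sense of Theorem
\ref{main}(A) and (B). If $A\in\NP$, the program is normal.
\end{theorem}
\pf For each template $\Pi\in\Gamma_A$ with positions $x_1,\ldots,x_k$, we
introduce a $k$-ary database predicate $E_\Pi$. In the rules of $\Pi$, we
replace $x_i$ with $\f{pos}(X_i)$ and $\sn x_i$ with $\f{neg}(X_i)$. We add
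the constraints $\lla\f{pos}(X_i),\f{neg}(X_i)$, and give all rules the
guard $E_\Pi(X_1,\ldots,X_k)$. A database is now the same thing as a
$\Gamma_A$-program. After grounding and evaluating the guards, we obtain
that program with its literals renamed and their consistency enforced by
constraints. Thus, the answer sets correspond to each other. \qed

\section{Supported Models}

A model $M$ of a normal program is \emph{supported} if each atom of $M$ is
the head of a rule whose body holds in $M$. For this semantics,
Truszczy\'nski \cite{tr} obtained a dichotomy in terms of arities. It also
fails to carry over to the schema of Section \ref{datalog}. We now allow
more than two unary predicates, which makes coherence easy to test. On the
other hand, support may be circular, so cycles must be excluded separately.

\begin{theorem}
For every $A\in\NP$ there is a normal monadic and guarded program such that
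the existence of a supported model over a given database is equivalent to
$A$, in the sense of Theorem \ref{main}(A) and (B).
\end{theorem}
\pf We use the leaf and inner types of Section \ref{records}, without
bundles and rules, and with $\f{kind}$ replaced by binary tags as in Section
\ref{general}. We add a link $\f{up}$ and a tag $\f{top}$. The inner type
also asserts $\f{up}(l)=v$ and $\f{top}(l)=0$. A new \emph{top} type has one
position $v$ and asserts $\f{top}(v)=1$. Finally, each type gets an extra
position $g$ and asserts $\f{group}(x)=g$ for all its positions $x$, where
$\f{group}$ is a new link.

Each type is a database predicate and guards the following rules, in which
$x$ ranges over its positions and $b$ over $\{0,1\}$:
\[
\begin{array}{ll}
c_b(x)\lla\n c_{1-b}(x) & \\
\f{seen}_{\alpha,b}(x)\lla c_b(e) &
\mbox{for each link assertion }\alpha(x)=e\\
\f{seen}_{\alpha,e}(x)\lla & \mbox{for each tag assertion }\alpha(x)=e\\
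\f{ok}(g)\lla\f{seen}_{\alpha,0}(x),\f{seen}_{\alpha,1}(x) &
\mbox{for each attribute }\alpha\\
\lla\n\f{ok}(g). &
\end{array}
\]
A leaf type with $\lambda\neq\exists$ also has the rule
$\f{val}_{\iota(\lambda)}(v)\lla$, and the one with $\lambda=\exists$ has
the rules $\f{val}_{\iota(\exists_b)}(v)\lla c_b(v)$. The inner type has the
rules $\f{val}_{\delta(q,q')}(v)\lla\f{val}_q(l),\f{val}_{q'}(r)$. The top
type has the rules $\f{ok}(g)\lla\f{val}_q(v)$, for $q\in F$.

A supported model gives each element $x$ exactly one \emph{color} $b$,
namely the one for which it contains $c_b(x)$. Conversely, the closure of
any coloring under the positive rules is a supported model, provided that it
contains $\f{ok}(g)$ for every record. Connected components of the database
are independent, so we consider a connected one.

Suppose that at least two elements stand at the position $g$. We join two
of them if they have records with a common element, and we properly 2-color
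a spanning tree of this connected graph. Each such $g$ then has a record
containing an element $x$ for which both $\f{seen}_{\f{group},0}(x)$ and
$\f{seen}_{\f{group},1}(x)$ are derived. Thus, a supported model exists.
If there is only one $g$ and the records are not coherent, we color the two
conflicting values differently (for a tag, any coloring will do). Again,
$\f{ok}(g)$ is derived.

Let us now assume that there is one $g$ and the records are coherent. We
claim that a supported model exists if and only if the element $v$ of some
top record is a node whose word is a code of a word in $A$. If it is, then
by ($*$) we can color its $\exists$-leaves with a witness, and $\f{ok}(g)$
is derived.

Conversely, let $M$ be a supported model. By coherence, $M$ does not contain
both $\f{seen}_{\alpha,0}(x)$ and $\f{seen}_{\alpha,1}(x)$ for any $\alpha$
and $x$. Hence, $\f{val}_q(v)\in M$ for some $q\in F$ and the element $v$ of
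a top record. We call $u$ \emph{valued} if some $\f{val}_{q'}(u)$ is in $M$.
A valued element is a leaf, or it has kind $\f{inner}$ and both
$\f{left}(u)$ and $\f{right}(u)$ are valued. Let us follow $\f{left}$ from
$v$ as long as the kind is $\f{inner}$. No element repeats, since $\f{up}$
recovers the preceding element and $\f{top}$ distinguishes $v$ from all
later ones. So, we reach a leaf.

We show by induction on $d$ that a valued element $u$ that reaches a leaf in
$d$ such steps is a node. This is clear for $d=0$. For $d\geq1$, the element
$l=\f{left}(u)$ is a node by induction, and it has $d$ leaves. Let
$r=\f{right}(u)$ and $e=\f{right}(l)=\f{left}(r)$. If $d=1$, then $e$ is a
gap, which is not valued, so $r$ is a leaf. If $d\geq2$, then $e$ is a node
with $d-1$ leaves, so $r$ is not a leaf and reaches one in $d-1$ steps. In
both cases $r$ is a node, and hence so is $u$.

Thus, $v$ is a node. By induction on nodes, $\f{val}_{q'}(u)\in M$ holds for
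a node $u$ only if $q'$ is the value of its word, filled according to the
colors. The claim now follows from Lemma \ref{trellis}, and it yields (B).
For (A), we take the records of $R_w$ without bundles, add a top record for
$v_{1,k}$, and use one fresh element $g$ throughout. This database is
coherent, so the claim applies. \qed

\section{Discussion}

We studied the classes of answer-set programs that are generated by finitely
many templates. Their complexities are all the complexities that the general
upper bounds permit: every problem in $\Sigma_2^P$ occurs, and every problem
in NP occurs for normal programs. For example, some fixed set of normal
templates is equivalent to graph isomorphism, and another to factoring.

The rules that we used are simple when measured by arities. In the notation
of \cite{tr}, with literals counted as atoms, all our templates belong to
$\mathcal{F}(\{[1,2,\infty],[2,0,\infty],[0,0,2]\})$, and the normal ones do
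not need $[2,0,\infty]$. A template, unlike an arity, can require several
rules to occur together. That allows it to attach a consistency test to
every step of a computation, and it is why the trichotomy for arities does
not extend to templates.

Our proof uses two features of the setting. First, every atom has a sign
that can be chosen freely and, independently of the sign, needs a
derivation. Without strong negation a false atom needs no derivation, so the
argument does not apply to propositional templates in that language. Second,
the templates cannot fix the sign of an atom. Adding a constraint such as
$\lla x$ to $\Gamma_A$ would let an input switch the tests off. Theorem
\ref{main} shows that, unless $\PP=\NP$, any finite classification of
template classes must impose some restriction, and these two features
suggest where to look for one.

\end{document}
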